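\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Gr}{Gr}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\eps}{\varepsilon}
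\newcommand{\rs}{\rho^{\sharp}}
\newcommand{\rmax}{\rho^{\max}}

\title[Brill--Noether theory for arbitrary determinant]{On the Brill--Noether Theory of Sheaves with Arbitrary Determinant on K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Brill--Noether loci of generically generated sheaves on a K3 surface without assuming that $c_1$ is indecomposable. If the number $k$ of sections is at least the rank $r$, we bound their dimension by a maximum over decompositions of a Mukai vector. For nef $c_1$ this bound is the exact dimension in the stack of pure sheaves, and in particular in the Hilbert schemes of points. The same maximum gives criteria for the loci of simple sheaves to be of the expected dimension, irreducible, and normal. These criteria hold once $c_1$ is sufficiently numerically connected, with three thresholds that are all sharp in rank zero. For indecomposable $c_1$ it follows that the loci studied by Geiger and Kretschmer are irreducible. For $k<r$ and any ample basepoint-free $c_1$, we prove irreducibility and the expected dimension for an open class of sheaves that includes the semistable ones.
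\end{abstract}
\maketitle

\section{Introduction}

\noindent On a general curve of genus $g$, the line bundles with Euler characteristic $b-a$ and at least $b$ sections, where $a,b\geq 0$, form a variety of dimension $g-ab$. It is irreducible if this number is positive and empty if it is negative. Lazarsfeld's proof \cite{Laz} of the dimension statement takes place on a K3 surface, and one may ask to what extent the sheaves on the surface obey a theorem of the same kind.

Let $X$ be a complex projective K3 surface and let $v=(r,L,s)$ be a Mukai vector, so that $L=c_1$, $s=r+\ch_2$ and $\chi(v)=r+s$. We assume that $L$ is effective and nonzero, and put
\[
g=g(L)=\tfrac12L^2+1,\qquad p(v)=g(L)-rs .
\]
The moduli space $\Spl(v)$ of pure simple sheaves is smooth of dimension $2p(v)$ \cite{Muk}. It contains the loci
\[
BN^k(v)=\{E\colon h^0(E)\geq k\},\qquad \widetilde{BN}^k(v)=\{E\colon h^0(E)=k\}.
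\]
As in \cite{GK}, a superscript $\circ$ selects the sheaves admitting a $k$-dimensional space of sections whose evaluation map has maximal rank at the generic point. For $k\geq r$ these are the generically globally generated ones. Throughout the paper we write
\[
a=k-s,\qquad b=k-r,\qquad w=(a,L,b),\qquad \rho=p(w)=g-ab .
\]
For $k\geq\max(0,\chi(v))$ the expected dimension of $BN^k(v)$ is
\[
2p(v)-k(k-\chi(v))=p(v)+\rho .
\]

Yoshioka \cite{Yos99}, Markman \cite{Mar} and Leyenson \cite{Ley} described the Brill--Noether loci of stable sheaves when $L$ has minimal degree, for instance when it generates $\Pic(X)$; see also \cite{Bay}. For simple sheaves, the strongest result we know of is the main theorem of Geiger--Kretschmer \cite[Thm.~1.1]{GK}. On a K3 surface it says the following. If $k\geq\max(r,\chi(v))$ and $L$ is \emph{indecomposable}, meaning that all members of $|L|$ are integral, then $BN^k(v)^\circ$ is normal of the expected dimension. Its number of components is bounded by that of an auxiliary moduli space of simple sheaves. If $k\leq r$, then $\widetilde{BN}^k(v)^\circ$ is smooth of the expected dimension where the cokernel of the evaluation map has integral support (for $k=r$) or is simple (for $k<r$).

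Less is known for decomposable $L$. In Picard rank one, Coskun--Nuer--Yoshioka \cite{CNY} study the cohomology of the general stable sheaf, and Mizuno \cite{Miz} determines the components of $BN^k(v)$ for $r=1$ and $k=\chi(v)+1$. Shatova \cite{Sha} proves that if $(X,L)$ is Brill--Noether general in Mukai's sense, then no smooth curve in $|L|$ carries a linear series with $\rho<0$.

We remove the indecomposability assumption. The answer is governed by the following numbers.

\begin{definition}\label{def:splitting}
Let $k\geq\max(r,\chi(v))$ and $\eps=\min(r,1)$, so that $a\geq\eps$ and $b\geq0$. A \emph{splitting} of $w$ is a finite family of Mukai vectors $w_i=(a_i,D_i,b_i)$, with $D_i$ effective and nonzero, such that
\[
a_i\geq\eps,\qquad b_i\geq0,\qquad p(w_i)\geq0,\qquad \textstyle\sum_i w_i=w+(t,0,t)\ \text{ for some } t\geq0 .
\]
Its \emph{weight} is $\sum_i p(w_i)$. We write $\rmax$ for the largest weight of a splitting, and $\rs$ for the largest weight of a splitting with at least two parts. Here $\max\emptyset=-\infty$.
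\end{definition}

Thus $\rmax=\max(\rho,\rs)$ if $\rho\geq0$, and $\rmax=\rs$ otherwise. If $L$ is indecomposable, then $\rs=-\infty$.

Where $h^0$ jumps, there is no reason for generic generation to be an open condition. We therefore state scheme-theoretic properties for the interior $BN^k(v)^\bullet$ of $BN^k(v)^\circ$ in $BN^k(v)$. This open subspace contains $\widetilde{BN}^k(v)^\circ$, and it is all of $BN^k(v)$ if $r\leq1$.

\begin{theorem}[Theorem \ref{thm:BN}]\label{intro:BN}
Let $k\geq\max(r,\chi(v))$. Then $\dim BN^k(v)^\circ\leq p(v)+\rmax$. Moreover:
\begin{enumerate}[(i)]
\item If $\rho\geq\rs$, then $BN^k(v)^\bullet$ is Cohen--Macaulay of the expected dimension, or empty.
\item If $\rho\geq\rs+1$, then $BN^k(v)^\bullet$ is non-empty exactly when $\rho\geq0$, and it is then reduced and irreducible.
\item If $\rho\geq\rs+2$, then $BN^k(v)^\bullet$ is normal.
\item If $\rs=-\infty$, then $BN^k(v)^\circ=BN^k(v)^\bullet$. This space has rational singularities, and its singular locus is $BN^{k+1}(v)^\circ$ provided that $k(k-\chi(v))>0$.
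\end{enumerate}
\end{theorem}

In particular, the loci of \cite[Thm.~1.1(iii)]{GK} are irreducible whenever they are non-empty.

The dimension bound becomes an equality if simplicity is not imposed. Let $\fB^k(v)$ be the locus of pure generically globally generated sheaves with Mukai vector $v$, at least $k$ sections and no direct summand $\O_X$. We take it in the stack of sheaves rigidified by the scalars, so that it contains $BN^k(v)^\circ$ as an open subset.

\begin{theorem}[Theorem \ref{thm:dim}]\label{intro:dim}
If $L$ is nef and $k\geq\max(r,\chi(v))$, then $\fB^k(v)$ is non-empty if and only if $w$ has a splitting, and
\[
\dim\fB^k(v)=p(v)+\rmax .
\]
For $r=1$ this says that $\{Z\in X^{[n]}\colon h^0(\mathcal I_Z(L))\geq k\}$ has dimension $n+\rmax$.
\end{theorem}

The hypotheses of Theorem \ref{intro:BN} can be checked on $L$ alone. Recall that $L$ is \emph{$m$-connected} if $D_1.D_2\geq m$ whenever $L=D_1+D_2$ with $D_1,D_2$ effective and nonzero. Every big basepoint-free class is $2$-connected \cite{SD}, and an indecomposable class is $m$-connected for all $m$.

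\begin{corollary}[Corollary \ref{cor:connected} and Proposition \ref{prop:sharp}]\label{intro:connected}
Let $L$ be $m$-connected with $m\geq2$, let $k\geq\max(r,\chi(v))$, and put $N=(a-\eps)b$. Then the conclusions of (i), (ii) and (iii) in Theorem \ref{intro:BN} hold if, respectively,
\[
N\leq m-1,\qquad N\leq m-2,\qquad N\leq m-3 .
\]
If $r=0$, $N>0$, $L^2>0$ and $L$ is not $(m+1)$-connected, each of these three conditions is also necessary.
\end{corollary}

For $k=r$ we have $N=0$. So for every $2$-connected $L$ and $\chi(v)\leq r$, the whole of $\widetilde{BN}^r(v)^\circ$ is irreducible of the expected dimension, with no condition on the support of the cokernel. The condition on the cokernel can also be dropped for $k<r$. Call a sheaf \emph{$L$-positive} if all its nonzero torsion-free quotients satisfy $L.c_1>0$. For ample $L$, this holds for every $\mu_L$-semistable sheaf with $c_1=L$.

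\begin{theorem}[Theorem \ref{thm:small}]\label{intro:small}
Let $L$ be ample and basepoint-free, and let $\max(0,\chi(v))\leq k<r$. The open subspace of $L$-positive sheaves in $\widetilde{BN}^k(v)^\circ$ is a non-empty, reduced and irreducible local complete intersection of the expected dimension. It is normal if $L$ is $3$-connected.
\end{theorem}

Three questions remain open here. For $r\geq2$ and $\rs>\rho$ we only bound the dimension of the simple part of $\fB^k(v)$ from above. We prove the necessity of the conditions for irreducibility and normality only in rank zero. Finally, we do not treat the surfaces with $K_X\neq0$ that are allowed in \cite[Thm.~1.1(i),(ii)]{GK}.

\medskip
\noindent
The proofs for $k\geq r$ have three steps. First, as in \cite{Laz,Yos99,Mar,GK}, we replace a sheaf by its tautological extension by copies of $\O_X$. For decomposable $L$ this extension need not be simple, and we break its class in $K_0(X)$ into simple pieces, whose Mukai vectors form a splitting. A related filtration of Lazarsfeld--Mukai bundles is used in \cite{Sha}. Second, Mukai's $2$-form is additive on $K_0(X)$, so the weight of the splitting bounds the rank of the form on a family, and hence the dimension of the family. This use of the $2$-form goes back to Mumford \cite{Mum} and is close to the work of O'Grady \cite{OG} and Voisin \cite{Voi} on zero-cycles. Third, we show that a general tautological extension is stable, and deduce irreducibility from that of moduli spaces of stable sheaves. The comparison of $p(w)$ with $\sum p(w_i)$ is modelled on Crawley-Boevey's criteria for moment maps of quivers \cite{CB}.

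\medskip
\noindent
Section \ref{sec:prelim} contains the first step and Section \ref{sec:stack} the second. In Section \ref{sec:BN} we prove Theorems \ref{intro:BN} and \ref{intro:small}. In Section \ref{sec:sharp} we construct the families that give Theorem \ref{intro:dim} and the sharpness in Corollary \ref{intro:connected}.

\section{Preliminaries}\label{sec:prelim}

\noindent This section collects the known results that we use, and reduces the study of $\fB^k(v)$ to sheaves without higher cohomology.

\subsection{Notation and conventions}
\begin{itemize}
\item We fix an ample class $H$. We write $D>0$ if $D$ is effective and nonzero. By Riemann--Roch, $D>0$ implies $h^0(D)\geq g(D)+1$, and a class with $D^2\geq-2$ that meets a nef class positively is effective.
\item The Mukai pairing is $\langle v(E),v(F)\rangle=-\chi(E,F)$, so $p(v)=\frac12\langle v,v\rangle+1$. We write $p(F)=p(v(F))$. If $F$ is simple, then $\dim\Ext^1(F,F)=2p(F)$, so $p(F)\geq0$.
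\item We abbreviate generically globally generated to \emph{ggg}. Torsion sheaves are ggg. A sheaf is \emph{trivial} if it is isomorphic to $\O_X^{\oplus j}$ for some $j\geq0$.
\item $\fM(v)$ is the stack of coherent sheaves with Mukai vector $v$, rigidified by $\mathbb G_m$. It contains $\Spl(v)$ as an open substack. The dimension of a union of locally closed strata is the supremum of their dimensions. We put
\[
\delta(F)=\dim_F\fM(v(F))-p(F).
\]
\end{itemize}

Since $\Ext^1(T,\O_X)=0$ for zero-dimensional $T$, the cokernel of an injection $\O_X^{\oplus j}\to F$ has no zero-dimensional subsheaf if $F$ has none. Hence a ggg sheaf without zero-dimensional subsheaves is trivial or has $c_1>0$. Also, a ggg sheaf $F$ has a direct summand $\O_X$ if and only if $\Hom(F,\O_X)=H^2(F)^\vee$ is nonzero; compare \cite[Section~2]{GK}.

\subsection{Three known results}\label{subsec:known}

\emph{Linear systems} \cite{SD}. If $D>0$ is nef, then either $|D|$ has a smooth connected member, or $D=j\Gamma$, or $D=j\Gamma+R$. Here $j\geq2$, $\Gamma$ is an elliptic curve, and $R$ is a $(-2)$-curve with $\Gamma.R=1$. In the last case $g(D)=j$. For an integral curve $C$ one has $\dim|C|=g(C)$.

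\smallskip
\emph{Stable sheaves.} Let $u$ be a Mukai vector of positive rank. For every polarization outside a locally finite union of walls, the moduli space of Gieseker stable sheaves with Mukai vector $u$ is irreducible or empty \cite{Yos01}, \cite[Sections~1 and~4]{KLS}. For $L$ ample, call a sheaf \emph{stable near $L$} if it is Gieseker stable for all polarizations in a neighbourhood of $L$. Any two such sheaves are stable for a common general polarization. So those with Mukai vector $u$ lie in a single connected component of $\Spl(u)$. A $\mu_L$-stable sheaf remains slope stable in a neighbourhood of $L$ \cite[Section~3]{GKP}.

\smallskip
\emph{Determinantal loci} \cite[Chapters~II and~IV]{ACGH}. On the open subset of $\Spl(v)$ where $H^2$ vanishes, cohomology is locally computed by a map of vector bundles, and $BN^k(v)$ is a degeneracy locus of this map. For $k\geq\max(0,\chi(v))$ its dimension at every point is at least $p(v)+\rho$. If equality holds, it is Cohen--Macaulay, and a local complete intersection where $h^0=k$. At a point with $h^0>k$ its tangent space is that of $\Spl(v)$. If the Petri map
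\[
\mu_E\colon H^0(E)\otimes\Ext^1(E,\O_X)\to\Ext^1(E,E)
\]
is injective, then near $E$ the locus $BN^k(v)$ is the preimage of a generic determinantal variety under a smooth map. It then has rational singularities at $E$, and is smooth there if $h^0(E)=k$.

\subsection{The tautological extension}

\begin{definition}
An \emph{LM sheaf} is a nonzero ggg sheaf $G$ without zero-dimensional subsheaves such that $H^1(G)=H^2(G)=0$.
\end{definition}

This is an open condition in flat families. If $v(G)=(a,D,b)$, then $D>0$ and $b=h^0(G)-\rk G\geq0$.

Let $E\neq0$ be ggg, without zero-dimensional subsheaves, and with $H^2(E)=0$. As $\Ext^1(E,\O_X)=H^1(E)^\vee$, there is a tautological extension
\begin{equation}\label{eq:taut}
0\to H^1(E)\otimes\O_X\to\widehat E\to E\to0 .
\end{equation}
The connecting map $H^1(E)\to H^1(E)\otimes H^2(\O_X)$ is an isomorphism, and all sections of $E$ lift. Hence $\widehat E$ is an LM sheaf. It is torsion-free if $E$ is.

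\begin{lemma}\label{lem:petri}
If $\widehat E$ is simple, then $E$ is simple and $\mu_E$ is injective.
\end{lemma}

\begin{proof}
By Serre duality, $\Hom(\widehat E,\O_X)=\Ext^1(\widehat E,\O_X)=0$. So $\Hom(\widehat E,E)=\End(\widehat E)=\CC$. Applying $\Hom(-,E)$ to \eqref{eq:taut} gives an exact sequence
\[
0\to\End(E)\to\Hom(\widehat E,E)\to\ker\mu_E\to0 .\qedhere
\]
\end{proof}

Let $\widetilde\fB^k(v)\subseteq\fB^k(v)$ be the locus where $h^0=k$. It is locally closed in $\fM(v)$.

\begin{lemma}\label{lem:grass}
Let $k\geq\max(r,\chi(v))$. Consider the Grassmann bundle of pairs $(G,U)$, where $G$ is an LM sheaf with $v(G)=w$ and $U\subseteq H^0(G)$ has dimension $a-r$. Up to nilpotents, $E\mapsto(\widehat E,H^1(E))$ identifies $\widetilde\fB^k(v)$ with the open substack on which $U\otimes\O_X\to G$ is injective with pure cokernel. In particular,
\[
\dim_E\widetilde\fB^k(v)=p(v)+\delta(\widehat E).
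\]
\end{lemma}

\begin{proof}
For $E\in\widetilde\fB^k(v)$ we have $h^1(E)=k-\chi(v)=a-r$, so $v(\widehat E)=w$. Conversely, let $(G,U)$ lie in the open substack and let $E$ be the cokernel. Then $E$ is ggg, $h^0(E)=k$, $H^2(E)=0$, and the connecting map $H^1(E)\to U$ is an isomorphism. So $G\simeq\widehat E$ as extensions, and the isomorphism is unique because $\Hom(E,\O_X)=0$. All cohomology groups involved have constant dimension, so both constructions work in families over reduced bases. The Grassmannian has dimension $k(k-\chi(v))=p(v)-p(w)$.
\end{proof}

\subsection{Simplicity and decomposition lemmas}
For indecomposable $c_1$, simplicity comes from the absence of suitable ggg subsheaves \cite[Lemma~1.3]{Laz}. We turn that property into a definition.

\begin{definition}
An \emph{atom} is an LM sheaf $G$ of one of the following two kinds:
\begin{enumerate}[(a)]
\item a torsion-free sheaf of rank one on an integral curve;
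\item a torsion-free sheaf on $X$ all of whose saturated ggg subsheaves of smaller rank are trivial.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:atom}
Let $G$ be a torsion-free atom.
\begin{enumerate}[(i)]
\item If $U\subseteq H^0(G)$ and $\dim U\leq\rk G$, then $U\otimes\O_X\to G$ is injective with pure cokernel.
\item If $F\subsetneq G$ is saturated and not trivial, then $h^0(F)<\rk F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $U\subseteq H^0(G)$, let $G_U$ be the saturation of the image of $U\otimes\O_X$. If $G_U\neq G$, then $G_U$ is trivial and generically generated by $U$, so $G_U=U\otimes\O_X$. This gives (i) for $\dim U<\rk G$. For $\dim U=\rk G$ it forces $G_U=G$. The map is then injective, and its cokernel is torsion without zero-dimensional subsheaves.

For (ii), take $U=H^0(F)$. Then $U\otimes\O_X=G_U\subsetneq F$. Both sheaves are saturated, so $\dim U<\rk F$.
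\end{proof}

Put $\kappa(G)=(-\rk G,\ H.c_1(G),\ \chi(G))$, and order such triples lexicographically.

\begin{lemma}[Simplicity Lemma]\label{lem:simple}
A nonzero map $G\to G'$ between atoms is an isomorphism, or else $\kappa(G)<\kappa(G')$. In particular, atoms are simple.
\end{lemma}

\begin{proof}
If exactly one of the two sheaves is torsion, it must be $G'$, and the rank drops. If both are torsion, they have the same support and the map is injective. If both are torsion-free, the saturation of the image is ggg. It is not trivial, because $\Hom(G,\O_X)=0$, so it equals $G'$. Hence the rank drops, or the ranks agree and the map is injective. Finally, an injection with nonzero torsion cokernel either increases $H.c_1$, or preserves it and increases $\chi$.
\end{proof}

\begin{lemma}[Decomposition Lemma]\label{lem:decomp}
For every LM sheaf $G$ there are atoms $G_1,\dots,G_n$ and an integer $t\geq0$ such that
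\[
[G]+t[\O_X]=[G_1]+\dots+[G_n]\quad\text{in }K_0(X).
\]
They can be chosen so that $n\geq2$ if $G$ is not an atom, and so that all $G_i$ are torsion-free if $G$ is.
\end{lemma}

\begin{proof}
We use induction on $H.c_1(G)$. If $G$ is not an atom, choose a subsheaf $0\neq F\subsetneq G$ as follows.
\begin{itemize}
\item If $G$ is torsion, let $F$ be the kernel of a surjection onto a torsion-free rank one sheaf on an integral curve.
\item If $G$ has positive rank and is not torsion-free, let $F$ be its torsion subsheaf.
\item If $G$ is torsion-free, take a saturated non-trivial ggg subsheaf of smaller rank. Write it as $F\oplus\O_X^{\oplus j}$ with $H^2(F)=0$.
\end{itemize}
In each case $F$ is ggg with $H^2(F)=0$. The quotient $G/F$ has no zero-dimensional subsheaf, and it is torsion-free if $G$ is. As $H^1(G/F)\subseteq H^2(F)=0$, it is an LM sheaf. Now $[G]+h^1(F)[\O_X]=[\widehat F]+[G/F]$, and the induction hypothesis applies to $\widehat F$ and $G/F$.
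\end{proof}

\section{The Moduli Stack of Sheaves}\label{sec:stack}

\noindent In this section we bound the dimension of a family of sheaves in terms of their classes in $K_0(X)$. The sheaves need not be simple.

\begin{definition}
For a coherent sheaf $E$, let $\gamma(E)$ be the infimum of $\sum_ip(F_i)$ over all finite families of simple sheaves $F_i$ such that $[E]-\sum_i[F_i]$ is an integer multiple of $[\O_X]$ in $K_0(X)$.
\end{definition}

Note that $\gamma(\widehat E)=\gamma(E)$.

\begin{proposition}\label{prop:bound}
Let $\fZ\subseteq\fM(v)$ be a locally closed substack such that $\gamma(E)\leq c$ for all $E\in\fZ(\CC)$. Then $\dim\fZ\leq p(v)+c$.
\end{proposition}

\begin{proof}
We may assume that $\fZ$ is smooth, irreducible and of finite type. For each $E\in\fZ(\CC)$ choose sheaves $F_i$ computing $\gamma(E)$, together with finitely many short exact sequences and isomorphisms that imply the relation in $K_0(X)$. The surface $X$ is defined over a countable algebraically closed field $K\subset\CC$. Each such finite diagram spreads out to a flat family of diagrams over a smooth $K$-variety, in which the $F_i$ stay simple. There are only countably many of these families. Their complex points cover $\fZ(\CC)$ by countably many constructible sets, one of which must be dense.

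We thus obtain a smooth complex variety $T$ carrying a flat family of such diagrams, with members $\mathcal E$ and $\mathcal F_i$, such that $\mathcal E$ defines a dominant morphism $T\to\fZ$. After shrinking $T$, this morphism is smooth.

A $T$-flat family $\mathcal F$ with Kodaira--Spencer map $\mathrm{ks}$ defines a $2$-form on $T$ by
\[
\tau_{\mathcal F}(\xi,\eta)=\mathrm{tr}\big(\mathrm{ks}(\xi)\circ\mathrm{ks}(\eta)\big)\in H^2(\O_X)\simeq\CC .
\]
Up to a constant factor, $\tau_{\mathcal F}$ is a K\"unneth component of $\ch_2(\mathcal F)\in H^2(\Omega^2_{T\times X})$ \cite[Sections~10.1 and~10.3]{HL}. So it is additive in short exact sequences, and it vanishes for a constant family. Hence $\tau_{\mathcal E}=\sum_i\tau_{\mathcal F_i}$. The rank of this form is at most $\sum_i\dim\Ext^1(F_i,F_i)\leq2c$.

Let $E$ be a member of $\mathcal E$ and put $e=\dim\End(E)$. By Serre duality, the trace pairing makes $\Ext^1(E,E)$ a symplectic vector space of dimension $2(p(v)+e-1)$. The image $V$ of the Kodaira--Spencer map is the tangent space of $\fZ$ at $E$, so $\dim V=\dim\fZ+e-1$. The pairing has rank at most $2c$ on $V$. Therefore
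\[
\dim V-2c\leq\dim(V\cap V^\perp)\leq2(p(v)+e-1)-\dim V ,
\]
which is the assertion.
\end{proof}

\begin{corollary}\label{cor:gamma}
Let $G$ be an LM sheaf with $v(G)=w+(t,0,t)$ and $t\geq0$. If $\eps=1$, assume that $G$ is torsion-free. Then $w$ has a splitting and $\gamma(G)\leq\rmax$. Unless $G$ is an atom and $t=0$, we have
\[
\gamma(G)\leq\max(\rs,\ \rho-a-b-1).
\]
Consequently, $\dim\fB^k(v)\leq p(v)+\rmax$ for all $k\geq\max(r,\chi(v))$.
\end{corollary}

\begin{proof}
The atoms of Lemma \ref{lem:decomp} are simple. So their Mukai vectors form a splitting of $w$ of weight at least $\gamma(G)$. If $G$ is not an atom, this splitting has at least two parts. If $G$ is an atom, then $\gamma(G)\leq p(G)=\rho-t(a+b+t)$. For the last statement, apply this to $\widehat E$ for $E\in\widetilde\fB^{k+t}(v)$ and use Proposition \ref{prop:bound}.
\end{proof}

\section{Brill--Noether Theorem for K3 Surfaces}\label{sec:BN}

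\noindent We now turn to non-emptiness and irreducibility. Fix $\eps\in\{0,1\}$. We call a vector $w=(a,L,b)$ with $L>0$, $a\geq\eps$ and $b\geq0$ \emph{dominant} if $\rho\geq0$ and $\rho>\rs$.

\subsection{Existence of atoms}

\begin{lemma}\label{lem:dominant}
Let $w$ be dominant.
\begin{enumerate}[(i)]
\item If $a\geq2\eps$, then $|L|$ has a smooth connected member.
\item If $a\geq2$ and $b\geq1$, then $L$ is ample, and every class $D$ with $D^2=0$ and $0<L.D<L^2$ satisfies $L.D>a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose there is no such member. If $L$ is not nef, let $C$ be a $(-2)$-curve with $L.C<0$; then $g(L-C)\geq g$. Otherwise let $C=\Gamma$, in the notation of \S\ref{subsec:known}; then $g(L-C)=g=1$, or $g(L-C)=g-1\geq1$. In all cases
\[
L-C>0,\qquad g(L-C)+g(C)\geq g,\qquad g(L-C)\geq g/2\geq\eps b .
\]
So $(\eps,L-C,b)$, $(a-\eps,C,0)$ is a splitting of weight at least $g-\eps b\geq\rho$, a contradiction.

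(ii) As $g\geq ab\geq2$, the class $L$ is nef and big by (i). If $L.R=0$ for a $(-2)$-curve $R$, then $(a-1,L-R,b)$, $(1,R,0)$ is a splitting of weight $\rho+b-1\geq\rho$. If $D$ is as in the statement and $L.D\leq a$, then $(a-1,L-D,b-1)$, $(1,D,1)$ is a splitting of weight $\rho+a+b-1-L.D\geq\rho$. In both cases the divisor classes are effective by Riemann--Roch, and we contradict $\rho>\rs$.
\end{proof}

\begin{proposition}\label{prop:exist}
Let $w$ be dominant, and let $S\subseteq|L|$ be a non-empty open set of smooth connected curves. Then there is an atom with Mukai vector $w$ that is globally generated outside a curve of $S$. If $\rho>0$, there are infinitely many.
\end{proposition}

\begin{proof}
Let $W\subseteq\Spl(0,L,b-a)$ be the locus of line bundles $Q$ on curves of $S$ with $h^0(Q)\geq b$. As $\rho\geq0$, it is non-empty by the existence theorem for special divisors \cite[Chapter~V]{ACGH}. Each of its components has dimension at least $g+\rho$. By Proposition \ref{prop:bound}, every non-empty open subset of $W$ contains a sheaf $Q$ with $\gamma(Q)\geq\rho$.

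If $\widehat Q$ has positive rank, it is torsion-free. Indeed, a nonzero torsion subsheaf would embed in $Q$ and so have first Chern class $L$. The torsion-free quotient of $\widehat Q$ would then be trivial, contradicting $H^2(\widehat Q)=0$. Corollary \ref{cor:gamma} now shows that $\widehat Q$ is an atom with Mukai vector $w$. By \eqref{eq:taut} it is globally generated outside the support of $Q$.

The sheaves $Q$ with a given $\widehat Q$ form a constructible set of dimension at most $\dim\Gr(a,a+b)=g-\rho$. If $\rho>0$, finitely many such sets cannot be dense in $W$.
\end{proof}

\subsection{Stability of general atoms}\label{subsec:filtration}
Let $L$ be ample and put $\lambda=L^2$. Let $F$ be an $L$-positive sheaf without zero-dimensional subsheaves and with $c_1(F)=L$. We choose a filtration $0=F_0\subset\dots\subset F_n=F$ as follows. First filter the torsion subsheaf by torsion-free rank one sheaves on integral curves. Then refine the Harder--Narasimhan filtration of the quotient, so that the remaining factors are torsion-free and $\mu_L$-stable with non-increasing slopes. All factors are simple. Write
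\[
v(F_j/F_{j-1})=(r_j,D_j,s_j),\quad d_j=L.D_j>0,\quad
\bar r_j=\sum_{i<j}r_i,\quad\bar d_j=\sum_{i<j}d_i,\quad\bar s_j=\sum_{i<j}s_i .
\]
No factor admits a nonzero map to $\O_X$, so $H^2(F_j)=0$. Simplicity, the Hodge index theorem and the ordering of the slopes give
\begin{equation}\label{eq:ineq}
r_js_j\leq\tfrac12D_j^2+1,\qquad D_j^2\leq d_j^2/\lambda,\qquad\bar r_jd_j\leq r_j\bar d_j,\qquad\bar r_j\lambda\leq\rk(F)\,\bar d_j .
\end{equation}
Since $\gamma(F)\leq\sum_jp(F_j/F_{j-1})$, expanding $p(F)$ yields
\begin{equation}\label{eq:defect}
p(F)-\gamma(F)\geq\sum_{i<j}D_i.D_j-\sum_j(r_j\bar s_j+\bar r_js_j)-(n-1).
\end{equation}

\begin{proposition}\label{prop:component}
Let $w$ be dominant. All atoms $G$ with $v(G)=w$ and $\gamma(G)\geq\rho$ lie in one connected component of $\Spl(w)$.
\end{proposition}

\begin{proof}
If $a=1$, then $\Spl(w)=X^{[\rho]}$ is connected. So let $a\neq1$. Then $|L|$ has a smooth connected member by Lemma \ref{lem:dominant}.

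Suppose first that $ab=0$, so that $\rho=g$. By Lemmas \ref{lem:atom} and \ref{lem:grass}, $G=\widehat Q$ for a pure one-dimensional sheaf $Q$ with $h^0(Q)=b$. Filter $Q$ by torsion-free rank one sheaves on integral curves $C_1,\dots,C_n$. Then
\[
\dim|L|=g\leq\gamma(Q)\leq\textstyle\sum_ig(C_i)=\sum_i\dim|C_i| .
\]
The addition map $\prod_i|C_i|\to|L|$ is finite, hence surjective, and so $n=1$. The sheaves with integral support form an open subspace of $\Spl(0,L,b-a)$. It is proper over an open subset of $|L|$ and has irreducible fibres \cite{AIK,AK}. Being also smooth, it is irreducible. As $b$ is the least possible value of $h^0$, the conditions $h^0(Q)=b$ and $\widehat Q\in\Spl(w)$ define an open subset of it. This subset is mapped into one component of $\Spl(w)$.

Now let $a\geq2$ and $b\geq1$, so that $L$ is ample. We show that $G$ is stable near $L$, which suffices by \S\ref{subsec:known}. The nonzero torsion-free quotients of $G$ are ggg and non-trivial, so $G$ is $L$-positive. Take the filtration above for $F=G$. By Lemma \ref{lem:atom}(ii), for $j\geq2$ we have
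\[
\bar s_j=\chi(F_{j-1})-\rk F_{j-1}\leq-1 .
\]
The Hodge index theorem gives
\[
\sum_{i<j}D_i.D_j=\frac12\Big(\lambda-\sum_jD_j^2\Big)\geq\frac12\Big(\lambda-\sum_j\frac{d_j^2}{\lambda}\Big)=\sum_{j\geq2}\frac{\bar d_jd_j}{\lambda},
\]
with equality only if all $D_j$ are proportional to $L$. Thus \eqref{eq:defect} implies
\begin{equation}\label{eq:stable}
0\geq\rho-\gamma(G)\geq\sum_{j\geq2}\Big(\frac{\bar d_jd_j}{\lambda}-\bar r_js_j\Big).
\end{equation}
If $s_j\leq0$, the $j$-th summand is positive. If $s_j>0$, then $D_j^2\geq0$, and we use \eqref{eq:ineq} in two ways.
\begin{itemize}
\item If $D_j^2=0$, then $s_j=1$, and $d_j>a$ by Lemma \ref{lem:dominant}(ii). So $\bar r_js_j\leq a\bar d_j/\lambda<\bar d_jd_j/\lambda$.
\item If $D_j^2\geq2$, then $r_js_j\leq D_j^2\leq d_j^2/\lambda$. So $\bar r_js_j\leq r_js_j\bar d_j/d_j\leq\bar d_jd_j/\lambda$, with equality only if $\bar r_jd_j=r_j\bar d_j$.
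\end{itemize}
Hence equality holds throughout \eqref{eq:stable}, and $D_j/r_j=L/a$ for all $j$.

For a polarization $L'$ close to $L$, the factors are therefore $\mu_{L'}$-stable of equal slope. So $G$ is $\mu_{L'}$-semistable. A saturated subsheaf $0\neq F'\subsetneq G$ of the same slope is semistable of positive slope, so $H^2(F')=0$. By Lemma \ref{lem:atom}(ii),
\[
\chi(F')/\rk F'<1\leq\chi(G)/\rk G .
\]
Thus $G$ is Gieseker stable with respect to $L'$.
\end{proof}

\begin{theorem}[Brill--Noether Theorem]\label{thm:BN}
Let $L>0$ and $k\geq\max(r,\chi(v))$. Then $\dim BN^k(v)^\circ\leq p(v)+\rmax$, and the following hold.
\begin{enumerate}[(i)]
\item If $\rho\geq\rs$, then $BN^k(v)^\bullet$ is Cohen--Macaulay of pure dimension $p(v)+\rho$, or empty.
\item Let $\rho\geq\rs+1$. If $\rho<0$, then $BN^k(v)^\circ$ is empty. If $\rho\geq0$, then $BN^k(v)^\bullet$ is non-empty, reduced and irreducible, and its complement in $BN^k(v)^\circ$ has smaller dimension.
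\item If $\rho\geq\rs+2$, then $BN^k(v)^\bullet$ is normal.
\item If $\rs=-\infty$, then $BN^k(v)^\circ=BN^k(v)^\bullet$ has rational singularities. If also $k(k-\chi(v))>0$, its singular locus is $BN^{k+1}(v)^\circ$.
\end{enumerate}
\end{theorem}

\begin{proof}
The bound is part of Corollary \ref{cor:gamma}. If $\rho\geq\rs$, then $\rmax\leq\rho$, and (i) follows from \S\ref{subsec:known}.

(ii) If $\rho<0$, then $w$ has no splitting. So let $\rho\geq0$; then $w$ is dominant. If $a=\eps=1$, then $v=w$ and $BN^k(v)^\bullet=X^{[\rho]}$ is non-empty. Otherwise Lemma \ref{lem:dominant} and Proposition \ref{prop:exist} give an atom $G$ with $v(G)=w$. By Lemmas \ref{lem:atom}(i), \ref{lem:grass} and \ref{lem:petri}, the quotient of $G$ by any $a-r$ independent sections lies in $\widetilde{BN}^k(v)^\circ$.

Let $Y\subseteq\widetilde{BN}^k(v)^\circ$ be the open subspace where $\widehat E$ lies in the component of Proposition \ref{prop:component}. It is smooth by Lemma \ref{lem:petri}. By Lemma \ref{lem:grass} it is open in a Grassmann bundle over an open subset of that component, so it is irreducible or empty. By Corollary \ref{cor:gamma} and Proposition \ref{prop:component}, every $E\in BN^k(v)^\circ\setminus Y$ has $\gamma(E)\leq\rho-1$. This complement therefore has dimension less than $p(v)+\rho$, by Proposition \ref{prop:bound}. By (i), $Y$ is dense in $BN^k(v)^\bullet$. So this space is irreducible, and it is reduced because it is Cohen--Macaulay and generically smooth.

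(iii) If $a=b=0$, then $r=k=0$ and $BN^k(v)=\Spl(v)$ is smooth. Otherwise consider the closed subset of $BN^k(v)^\bullet$ where $h^0(E)>k$ or $\widehat E$ is not simple. It contains the singular locus by Lemma \ref{lem:petri}. On it $\gamma\leq\rho-2$ by Corollary \ref{cor:gamma}, so it has codimension at least two by Proposition \ref{prop:bound}. Now apply Serre's criterion.

(iv) Let $E\in BN^k(v)^\circ$. No splitting has two or more parts, so $\widehat E$ is an atom by Lemma \ref{lem:decomp}. An $r$-dimensional subspace of $H^0(E)$ has a preimage of dimension $\rk\widehat E$ in $H^0(\widehat E)$. By Lemma \ref{lem:atom}(i), \emph{every} such subspace therefore generates $E$ generically. This property is open in $\Spl(v)$, because the space of pairs $(E,V)$ with $V\in\Gr(r,H^0(E))$ is proper over $\Spl(v)$. Hence $E\in BN^k(v)^\bullet$. Finally, $\mu_E$ is injective by Lemma \ref{lem:petri}, and the remaining claims follow from \S\ref{subsec:known}.
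\end{proof}

\begin{corollary}\label{cor:connected}
If $L$ is $m$-connected with $m\geq2$, then $\rs\leq g-m+1-\eps b$. Equivalently,
\[
\rho-\rs\geq m-1-(a-\eps)b .
\]
\end{corollary}

\begin{proof}
For a splitting with $n\geq2$ parts we have $\sum_ia_ib_i\geq\eps b$ and
\[
\sum_ig(D_i)=g+n-1-\frac12\sum_iD_i.(L-D_i)\leq g+n-1-\frac{nm}2\leq g-m+1 .\qedhere
\]
\end{proof}

\subsection{Fewer sections than the rank}
For $k<r$, the cokernel of the evaluation map takes over the role of $\widehat E$.

\begin{lemma}\label{lem:coker}
Let $L$ be ample and $m$-connected, with $m\in\{2,3\}$. Let $Q$ be an $L$-positive sheaf of positive rank with $c_1(Q)=L$ and $H^0(Q)=0$. Then either $Q$ is torsion-free and $\mu_L$-stable, or $\gamma(Q)\leq p(Q)-m+1$.
\end{lemma}

\begin{proof}
Take the filtration of \S\ref{subsec:filtration} for $F=Q$, and suppose that $n\geq2$. Put $x_j=D_j.(L-D_j)$. If $x_j\leq2$, then $D_j^2=d_j-x_j$ and $(L-D_j)^2=\lambda-d_j-x_j$ are both at least $-1$, so $D_j$ and $L-D_j$ are effective. Hence $x_j\geq m$ in every case. By \eqref{eq:defect},
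\[
p(Q)-\gamma(Q)\geq\sum_{j=1}^ny_j-(n-1),\qquad\text{where }y_j=\tfrac12x_j-r_j\bar s_j-\bar r_js_j .
\]
Since $nm/2-(n-1)\geq m-1$, it suffices to show that $y_j\geq m/2$.

All $F_j$ have $H^0=H^2=0$, and hence $\chi\leq0$. This gives
\[
-\bar s_j\geq\bar r_j\qquad\text{and}\qquad-\bar s_j\geq\bar r_j+r_j+s_j .
\]
If $\bar r_j=0$ or $s_j\leq r_j$, the first inequality yields $y_j\geq\frac12x_j+\bar r_j(r_j-s_j)\geq m/2$. Otherwise $s_j>r_j\geq1$. Then $r_j(s_j-r_j)\leq\frac12D_j^2$, and \eqref{eq:ineq} gives
\[
\bar r_j(s_j-r_j)\leq\frac{\bar d_j}{d_j}\,r_j(s_j-r_j)\leq\frac{\lambda-d_j}{d_j}\cdot\frac{D_j^2}2\leq\frac{d_j-D_j^2}2=\frac{x_j}2 .
\]
The second inequality now yields $y_j\geq\frac12x_j-\bar r_j(s_j-r_j)+r_j(r_j+s_j)\geq3$.
\end{proof}

\begin{theorem}\label{thm:small}
Let $L$ be ample and basepoint-free, and let $\max(0,\chi(v))\leq k<r$. Then the open subspace $B\subseteq\widetilde{BN}^k(v)^\circ$ of $L$-positive sheaves is a non-empty, reduced and irreducible local complete intersection of dimension $p(v)+\rho$. It is normal if $L$ is $3$-connected.
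\end{theorem}

\begin{proof}
We will use the following observation twice: if $F$ is an extension of an $L$-positive sheaf by a trivial sheaf and $\Hom(F,\O_X)=0$, then $F$ is $L$-positive. Indeed, otherwise $F$ has a $\mu_L$-stable quotient of degree $\leq0$. This quotient has a nonzero section, so it is $\O_X$.

For $E\in B$, let $Q$ be the cokernel of $H^0(E)\otimes\O_X\hookrightarrow E$. It is $L$-positive with $H^0(Q)=0$. Its Mukai vector $u=v-(k,0,k)$ satisfies $p(u)=\rho$, and $\gamma(E)=\gamma(Q)$. Let $Y\subseteq B$ be the open subspace where $Q$ is torsion-free and $\mu_L$-stable. By Lemma \ref{lem:coker} and Proposition \ref{prop:bound},
\[
\dim(B\setminus Y)\leq p(v)+\rho-1,
\]
and the bound improves by one if $L$ is $3$-connected. In view of \S\ref{subsec:known} and Serre's criterion, it remains to show that $Y$ is smooth of the expected dimension, irreducible and non-empty.

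Smoothness is contained in \cite[Thm.~1.1(ii)]{GK}; we include the argument. There is an exact sequence
\[
\Ext^1(E,E)\xrightarrow{\mu_E^\vee}\Hom(H^0(E),H^1(E))\to\Ext^2(Q,E)\to\Ext^2(E,E)\to0 .
\]
Here $\Ext^2(Q,E)^\vee=\Hom(E,Q)=\End(Q)=\CC$, so $\mu_E$ is injective.

Let $M\subseteq\Spl(u)$ be the open subspace of $\mu_L$-stable sheaves without sections. It is irreducible or empty by \S\ref{subsec:known}. For $Q\in M$ we have $\dim\Ext^1(Q,\O_X)=2k-\chi(v)\geq k$. A $k$-dimensional subspace of $\Ext^1(Q,\O_X)$ defines a torsion-free extension $E$ of $Q$ by $\O_X^{\oplus k}$, with $h^0(E)=k$ and $\Hom(E,\O_X)=0$. This sheaf is $L$-positive. It is simple, because $\End(E)$ embeds in $\End(Q)$. Every point of $Y$ arises in this way, so $Y$ is the image of a Grassmann bundle over $M$.

It remains to show that $M\neq\emptyset$. For all $j\geq0$ and $\chi\leq0$, we construct an $L$-positive sheaf $Q_{j,\chi}$ of rank $j$ with $c_1=L$, Euler characteristic $\chi$ and no sections. For $j=0$, take a general line bundle of the right degree on a smooth curve in $|L|$. For $j>0$, take a non-split extension
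\[
0\to\O_X\to F\to Q_{j-1,\chi-1}\to0 .
\]
Then $F$ is $L$-positive with $h^0(F)=1$. Let $Q_{j,\chi}$ be the kernel of a map from $F$ onto the structure sheaf of a point that does not kill the section.

As $\chi(u)\leq0$, the open substack of $\fM(u)$ of $L$-positive sheaves without sections is thus non-empty. Obstructions lie in the trace-free part of $\Ext^2$ \cite[Thm.~4.5.3]{HL}, so this substack has dimension at least $2p(u)$. By Lemma \ref{lem:coker} and Proposition \ref{prop:bound}, it meets $M$.
\end{proof}

\section{Applications to Loci of Excess Dimension}\label{sec:sharp}

\noindent We construct families that attain the bound of Corollary \ref{cor:gamma}, by deforming direct sums of atoms. We then show that the thresholds of Corollary \ref{intro:connected} are sharp.

\subsection{The dimension formula}
Call a splitting \emph{optimal} if it has maximal weight and, among the splittings of that weight, the largest number of parts. All parts of an optimal splitting are dominant. Otherwise we could replace a part by a splitting of it with at least two parts, without lowering the weight.

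\begin{lemma}\label{lem:super}
If $A$ and $B$ are nonzero sheaves with $\Hom(A,B)=0$, then $\delta(A\oplus B)\geq\delta(A)+\delta(B)$.
\end{lemma}

\begin{proof}
We work in the unrigidified stack $\mathcal Coh$ of sheaves, where $\delta(F)=\dim_F\mathcal Coh-\frac12\langle v(F),v(F)\rangle$. For $(A',B')$ in a neighbourhood of $(A,B)$ we have $\Ext^2(B',A')=\Hom(A',B')^\vee=0$. So the stack of exact sequences $0\to A'\to F\to B'\to0$ is smooth over this neighbourhood, of relative dimension $\langle v(A),v(B)\rangle$. Its map to $\mathcal Coh$ given by $F$ is representable. The fibres are open in Quot schemes, with tangent spaces $\Hom(A',B')=0$. Comparing dimensions at the split sequence gives
\[
\dim_{A\oplus B}\mathcal Coh\geq\dim_A\mathcal Coh+\dim_B\mathcal Coh+\langle v(A),v(B)\rangle .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sum}
Let $w_i=(a_i,D_i,b_i)$ be finitely many dominant vectors such that each $|D_i|$ has a smooth connected member. Then there are atoms $G_i$ with $v(G_i)=w_i$ and $\delta(\bigoplus_iG_i)\geq\sum_ip(w_i)$. If all $D_i$ are nef, we may assume that each $G_i$ is globally generated outside a smooth connected curve $C_i$, and that the $C_i$ are distinct.
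\end{lemma}

\begin{proof}
Choose the $G_i$ one after another by Proposition \ref{prop:exist}, so that those with $p(w_i)>0$ are pairwise non-isomorphic. If $D_i$ is nef, then $\dim|D_i|>0$, so $C_i$ can be chosen different from the earlier curves. Group isomorphic atoms into blocks. A block is either a simple sheaf $G_i$, with $\delta=p(w_i)$, or a sum $G_i^{\oplus j}$ with $p(w_i)=0$. The latter is rigid with automorphism group $\mathrm{GL}_j$, so it has $\delta=0$. Order the blocks so that $\kappa(G_i)$ is non-increasing. By Lemma \ref{lem:simple} there is no nonzero map from a block to a later one, and Lemma \ref{lem:super} applies repeatedly.
\end{proof}

\begin{proposition}\label{prop:hilb}
Let $w_i=(a_i,D_i,b_i)$ be finitely many vectors with $D_i>0$, $a_i\geq1$, $b_i\geq0$ and $p(w_i)\geq0$. Let $(a,L,b)$ be their sum, assume that $L$ is nef, and put $c=\frac12L^2+a-b$. Then
\[
\{Z\in X^{[c]}\colon h^0(\mathcal I_Z(L))\geq b+1\}
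\]
is non-empty of dimension at least $c+\sum_ip(w_i)$.
\end{proposition}

\begin{proof}
We use induction on $H.L$. For the empty family we have $L=0$ and $b=c=0$, and we take $Z=\emptyset$. Otherwise, pass to an optimal splitting of $(a,L,b)$ with $\eps=1$. This preserves $L$ and $c$, and lowers neither $b$ nor the weight. So we may assume that all $w_i$ are dominant.

Suppose we find another family, of at least the same weight and with sum $(a',L',b)$, such that $L'$ is nef, $L-L'>0$ and $c'\leq c$. Then we are done. Indeed, take the subschemes $Z'$ given by induction, and add to them $c-c'$ general points of a fixed curve in $|L-L'|$. This raises the dimension by $c-c'$. In the first two of the following cases we find such a family.

\emph{Case 1: some $D_i$ is not nef, or equals $j\Gamma$ with $j\geq2$.} From each $D_i$, repeatedly subtract a $(-2)$-curve that it meets negatively, until a nef class $D_i'$ is reached. This preserves $h^0$ and does not lower $g(D_i)$. If $D_i'=j\Gamma$, replace it by $\Gamma$. If $D_i'=0$, then $h^0(D_i)=1$, so $g(D_i)=b_i=p(w_i)=0$, and we discard $w_i$. Replace the other $w_i$ by $(a_i,D_i',b_i)$. Then $L'$ is nef, $a'\leq a$, and $L^2-L'^2=(L-L').(L+L')\geq0$. Hence $c'\leq c$.

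\emph{Case 2: all $D_i$ are nef, and one of them, say $D_1$, equals $j\Gamma+R$.} Here $j=g(D_1)\geq b_1$. Replace $w_1$ by $b_1$ copies of $(1,\Gamma,1)$ and $j-b_1$ copies of $(1,\Gamma,0)$. These have total weight $j-b_1\geq p(w_1)$. The class $L'=L-R$ is a sum of nef classes. As $L.R\geq D_1.R=j-2$, we get $c-c'=L.R+1+a_1-j\geq0$.

\emph{Case 3: all $D_i$ are nef and have smooth connected members.} Let $G=\bigoplus_iG_i$ be as in Lemma \ref{lem:sum}, and let $U\subseteq H^0(G)$ be general of dimension $a-1$. Outside $\bigcup_iC_i$ the sheaf $G$ is globally generated, so $U\otimes\O_X\to G$ drops rank at only finitely many points there. At a general point of $C_i$, the sections of $G$ span a subspace of codimension at most one in the fibre, by Lemma \ref{lem:atom}(i). So the map is injective on that fibre as well. Its cokernel is therefore locally free outside a finite set. It has no zero-dimensional subsheaf, so it has the form $\mathcal I_Z(L)$. Here $Z$ has length $c$ and $h^0(\mathcal I_Z(L))=b+1$. By Lemma \ref{lem:grass}, the locus has dimension $c+\delta(G)\geq c+\sum_ip(w_i)$ at $Z$.
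\end{proof}

\begin{theorem}\label{thm:dim}
Let $L>0$ and $k\geq\max(r,\chi(v))$. If $r>0$, assume that $L$ is nef. Then $\fB^k(v)$ is non-empty if and only if $w$ has a splitting, and $\dim\fB^k(v)=p(v)+\rmax$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:gamma}, we may assume that $w$ has a splitting, and only the lower bound is needed. Fix an optimal splitting. By Lemma \ref{lem:grass}, it suffices to find an LM sheaf $G$ with $v(G)=w+(t,0,t)$, $t\geq0$, and $\delta(G)\geq\rmax$, together with an injection $\O_X^{\oplus(a+t-r)}\to G$ with pure cokernel. That cokernel then lies in $\widetilde\fB^{k+t}(v)$.

If $r=0$, Lemmas \ref{lem:dominant}(i) and \ref{lem:sum} provide $G$. Any $\rk G$ sections that generate it generically will do.

If $r>0$, Proposition \ref{prop:hilb} gives a sheaf $I=\mathcal I_Z(L)$ with $h^0(I)=b+1+t$ for some $t\geq0$, at which the stratum of constant $h^0$ has dimension at least $p(I)+\rmax$. By Lemma \ref{lem:grass}, $G=\widehat I$ satisfies $v(G)=w+(t,0,t)$ and $\delta(G)\geq\rmax$. Choose a subspace of codimension $r-1$ in $H^1(I)\subseteq H^0(G)$. The corresponding cokernel is an extension of $I$ by $\O_X^{\oplus(r-1)}$, so it is torsion-free.
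\end{proof}

\begin{example}
Let $\Pic(X)=\mathbb ZH$, $h=g(H)$ and $L=2H$, so that $g=4h-3$. Consider the subschemes of length $n\geq g$ that lie on a pencil of curves in $|L|$. Here $w=(n-g+2,L,1)$. The splitting $(1,H,1)$, $(n-g+1,H,0)$ attains the bound of Corollary \ref{cor:connected}, so $\rs=2h-1$. The locus therefore has dimension $\max(2g-2,\ n+2h-1)$.
\end{example}

\begin{remark}
Nefness cannot be dropped in positive rank. For a $(-2)$-curve $R$, take $v=(1,2R,-1)$ and $k=1$. Then $w=2\cdot(1,R,0)$ has a splitting, but no torsion-free sheaf has Mukai vector $v$. Nor can $\fB^k(v)$ be replaced by its simple part in general. For $v=2v(\O_X(H))$ and $k=\chi(v)$ it contains $\O_X(H)^{\oplus2}$, whereas $\Spl(v)$ is empty.
\end{remark}

\subsection{Sharpness of the thresholds}

\begin{proposition}\label{prop:sharp}
Let $L>0$ be decomposable with $L^2>0$. Let $m$ be the largest integer such that $L$ is $m$-connected, and assume that $m\geq2$. Let $v=(0,L,s)$ and $k>\max(0,s)$. Then $BN^k(v)$ has codimension $\min(ab,m-1)$ in $\Spl(v)$. It is irreducible if and only if $ab\leq m-2$, and normal if and only if $ab\leq m-3$.
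\end{proposition}

\begin{proof}
Write $L=D_1+D_2$ with $D_i>0$ and $D_1.D_2=m$. Then
\[
\dim|D_1|+\dim|D_2|\geq g(D_1)+g(D_2)=g-m+1 .
\]
So the locus of non-integral curves in $|L|$ has an irreducible component $\Delta$ of at least this dimension. Let $C=\sum_in_iC_i$ be a general member of $\Delta$, with the $C_i$ distinct and integral, and let $e=\gcd(n_i)$. Suppose that $e>1$. Then $L=eL'$ with $\dim|L'|>0$, and $\Delta\subseteq\{eC'\colon C'\in|L'|\}$. So $\Delta$ is strictly contained in the irreducible set $|L'|+|(e-1)L'|$ of non-integral curves, which is impossible. Hence $e=1$, and $C$ has at least two components.

We can therefore choose integers $e_i$ with $\sum_in_ie_i=s+g-1$ and with $e_1$ arbitrarily large. Since $C$ is $1$-connected, $h^0(\O_C)=1$ and $h^1(\O_C)=g$. So the line bundles on $C$ of degree $e_i$ on $C_i$ are simple with Mukai vector $v$. As $C$ varies in $\Delta$, they form an irreducible family of dimension $\dim\Delta+g\geq2g-m+1$. Each such line bundle $Q$ contains $Q\otimes\O_{C_1}(C_1-C)$, so $h^0(Q)\to\infty$ as $e_1\to\infty$. Consequently, for every $j$, the locus $BN^j(v)$ contains infinitely many distinct irreducible closed subsets of dimension at least $2g-m+1$.

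In particular, $BN^k(v)$ is non-empty and has codimension at most $\min(ab,m-1)$. Theorem \ref{thm:BN} and Corollary \ref{cor:connected} give the opposite inequality, and the sufficiency of the two conditions. If $ab\geq m-1$, the subsets just constructed are infinitely many components of $BN^k(v)$. If $ab\geq m-2$, then $\dim BN^{k+1}(v)\geq\dim BN^k(v)-1$. As $BN^k(v)$ is singular along $BN^{k+1}(v)$, it is then not normal.
\end{proof}

\end{document}
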